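\documentclass[12pt,reqno]{amsproc}

\usepackage[margin=1in]{geometry}
\usepackage{mathpazo}
\usepackage{amsthm, amsmath, amssymb, mathrsfs}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\G}{\mathrm{G}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\C}{\mathscr{C}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\fac}[1]{\mathbf{Fac}[#1]}
\newcommand{\ent}[1]{\mathbf{Ent}[#1]}
\newcommand{\loc}[1]{\mathbf{Loc}_\Sigma[#1]}
\newcommand{\flo}[1]{\mathbf{Flo}_\Sigma[#1]}
\newcommand{\lt}[1]{\langle #1 \rangle}
\newcommand{\fat}[1]{\lVert #1 \rVert}
\newcommand{\two}{\Rightarrow}
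\newcommand{\crit}{\mathrm{Cr}}
\DeclareMathOperator{\lk}{Lk}

\title{Morse Theory for Complexes of Groups via Descending Links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Yerolemou and Nanda showed that a simplicial complex with a regular group action can be rebuilt, up to equivariant homotopy, by developing a Morse complex of groups. We give a short and elementary proof of their theorem. Flow paths are written as words in a free category, and every descending link in its nerve retracts onto a poset of first letters. The theorem follows from this by gluing. The non-equivariant theorem on discrete flow categories is not used; for simplicial complexes, it is recovered as a special case.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A simplicial complex with symmetries can be compressed in two ways. One may pass to the orbit space while keeping a record of stabilisers, or one may cancel adjacent simplices in pairs while keeping a record of the flow between those that survive. Yerolemou and Nanda \cite{yn} showed that the second compression can be applied after the first with no loss of equivariant homotopy type. The purpose of this paper is to prove their theorem directly from the definitions.

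Throughout, a finite group $\G$ acts regularly on a finite simplicial complex $X$, and $\pi:X \to Y$ is the projection to the quotient complex.

\subsection*{Complexes of Groups} After choosing a lift of each simplex of $Y$, one can assemble the stabilisers into a complex of groups $\F$ over the face poset $\fac{Y}$. It comes with a monomorphism $\Phi$ to the constant complex with value $\G$. From any such pair one builds a $\G$-category of cosets, called the {\em development}, and $\D(\F,\Phi)$ is a copy of $\fac{X}$ \cite[Chapter III.C]{bh}.

\subsection*{Discrete Morse Theory} An acyclic partial matching $\Sigma$ on $Y$ is a combinatorial gradient field in the sense of Forman \cite{forman}. Nanda \cite{nanda} associates to it a poset-enriched {\em flow category} $\flo{Y}$. The objects are the unmatched simplices, and the morphisms are paths which descend along face relations and may climb along matched pairs. By the main theorem of \cite{nanda}, its classifying space has the homotopy type of $Y$. If $\Sigma$ is compatible with $\F$, then $(\F,\Phi)$ induces a {\em Morse complex of groups} $\M$ over $\flo{Y}$, together with a monomorphism $\Psi$ to the constant complex.

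\subsection*{This Paper} We prove the main result of \cite{yn}.

\begin{theorem*}
Suppose that $(\F,\Phi)$ arises from the action of $\G$ on $X$, and that $(\M,\Psi)$ arises from an $\F$-compatible acyclic partial matching on $Y$. Then $X$ and the classifying space of $\D(\M,\Psi)$ are $\G$-homotopy equivalent.
\end{theorem*}

\noindent The argument has three steps.
\begin{enumerate}
\item Treating each matched pair as a single object turns flow paths into words in a free category $\W$. The development is a full subcategory of the category $\E$ obtained by labelling the objects of $\W$ with their lifts to $X$.
\item Reading the first letter of each word retracts any descending link in $\W$ onto a small poset. At an unmatched simplex this poset is the boundary of that simplex, and at a matched pair it is contractible.
\item Adding objects from the bottom up now shows that $\E$ has the homotopy type of $X$. Removing the matched pairs from the top down shows that $\E$ has the homotopy type of the development.
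\end{enumerate}
The group only permutes the labels, so each step is equivariant.

\subsection*{Related Work} The proof in \cite{yn} develops quotients and a basic construction for poset-enriched categories, and lifts $\Sigma$ to $X$. It identifies the quotient of the lifted flow category with $\flo{Y}$, compares two complexes of groups, and then appeals to the main theorem of \cite{nanda}. That theorem rests on two applications of a 2-categorical form of Quillen's Theorem A. We use none of these results. The last step in \cite{yn} also passes from equivariant maps that are homotopy equivalences to equivariant homotopy equivalences. This calls for an additional argument on fixed sets, which is built into the gluing below.

Several ingredients come from earlier work. Comparing a complex and its flow category inside a localisation is the plan of \cite{nanda}, where the geometric input is likewise the contractibility of a horn. The unique lifting of matched pairs and zigzags appears in \cite[Section 8]{yn}. The grading and unique factorisation of flow morphisms were studied by Hem \cite{hem}. The filtration by critical simplices and pairs is Forman's \cite{forman}. Descending links go back to Bestvina and Brady \cite{bb}; see Thumann \cite{thumann} for a version in ordinary categories. Our contribution is the explicit retraction of Proposition \ref{prop:link}, and the observation that it suffices for the whole theorem.

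A different discrete flow category was treated by Nanda, Tamaki and Tanaka \cite{ntt} using a subdivision and Theorem A. Equivariant matchings were introduced by Freij \cite{freij}. For recent results on smooth flow categories, see \cite{calleliu, fourel}.

\subsection*{Outline} Section \ref{sec:lp} fixes conventions and lists the standard topology that we need. Sections \ref{sec:flow} and \ref{sec:mcog} express the flow category and the development in terms of words. Descending links are computed in Section \ref{sec:links}, and the theorem is proved in Section \ref{sec:main}. Section \ref{sec:example} contains an example.

\section{LP-Categories}\label{sec:lp}

Morphisms are composed from left to right, so $fg$ means $f$ followed by $g$. A category is {\em poset-enriched} if its hom-sets carry partial orders $\two$ which are preserved by composition. It is an {\bf LP-category} if, in addition, its non-identity morphisms form no directed cycles. A poset is regarded as an LP-category with one arrow $x \to y$ whenever $x \geq y$.

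\begin{defn}
An $n$-simplex of the {\bf geometric nerve} $\Delta\C$ consists of objects $c_0,\ldots,c_n$ and morphisms $f_{ij}:c_i \to c_j$ for $i \leq j$, where $f_{ii} = \mathrm{id}$ and the {\em triangle relation}
\[
f_{ik} \two f_{ij}f_{jk}
\]
holds for all $i<j<k$. Simplicial operators act by reindexing. The {\bf classifying space} of $\C$ is the realisation $|\Delta\C|$.
\end{defn}

A nondegenerate simplex of $\Delta\C$ may have repeated vertices. It is therefore convenient to use the {\em fat realisation} $\fat{Z}$ of a simplicial set $Z$, which has one cell for every simplex and is glued along face maps only. We need three standard facts about homotopy equivalences of CW complexes.
\begin{enumerate}
\item[(T1)] The natural map $\fat{Z} \to |Z|$ is an equivalence \cite[Proposition 2.1]{rs}.
\item[(T2)] Let $B \cup_R P$ and $B' \cup_{R'} P'$ be formed by attaching along subcomplexes $R \subset P$ and $R' \subset P'$. Compatible equivalences $B \to B'$, $R \to R'$ and $P \to P'$ induce an equivalence between them \cite[7.5.7]{brown}. In particular, if $R \subset P$ is an equivalence then so is $B \subset B \cup_R P$.
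\item[(T3)] A map between increasing unions of subcomplexes is an equivalence if it restricts to one at each stage. This follows from Whitehead's theorem and compactness of spheres.
\end{enumerate}
An equivariant map of $\G$-CW complexes is a $\G$-homotopy equivalence if and only if it is a homotopy equivalence on the fixed set of every subgroup \cite[Chapter II.5]{bredon67}. Taking fixed sets commutes with the constructions above, so (T1)--(T3) also hold for $\G$-homotopy equivalences. We call these {\em $\G$-equivalences}.

\section{Discrete Morse Theory and the Flow Category}\label{sec:flow}

Write $x>y$ if $y$ is a proper face of $x$. An {\bf acyclic partial matching} $\Sigma$ on $Y$ is a set of disjoint pairs $(x>y)$ with $\dim x = \dim y+1$, which contains no cyclic sequence of two or more distinct pairs $(x_i>y_i)$ with $x_i>y_{i+1}$ for all $i$. The unmatched simplices are {\bf critical}.

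We first recall the flow category from \cite[Section 6]{yn}. The objects of the entrance path category $\ent{Y}$ are the simplices of $Y$. Its morphisms are the chains $(y_0>\cdots>y_n)$, composed by concatenation, and $h' \two h$ means that $h'$ is obtained from $h$ by omitting intermediate terms. Let $\Sigma^+$ consist of $\Sigma$ and the identities. A {\em zigzag} is a formal composite
\begin{equation}\label{eq:zigzag}
\zeta = h_0\, f_0^{-1}\, h_1 \cdots f_k^{-1}\, h_{k+1}
\end{equation}
of entrance paths $h_i$ and reversals of morphisms $f_i \in \Sigma^+$. A {\em ladder} from $\zeta$ to a parallel zigzag $\zeta'$ of the same length consists of rungs $\phi_i,\psi_i \in \Sigma^+$ satisfying
\[
\psi_i f'_i = f_i\phi_i \qquad \text{and} \qquad \psi_{i-1}h'_i \two h_i\phi_i,
\]
where $\psi_{-1}$ and $\phi_{k+1}$ are identities. (Allowing $\two$ in the first relation changes nothing, since its two sides are parallel members of $\Sigma^+$.)

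The localisation $\loc{Y}$ has the same objects as $\ent{Y}$. Its morphisms are zigzags, modulo removal of identities and modulo ladders in which every relation is an equality. Its order is generated by declaring $\zeta' \two \zeta$ whenever there is a ladder as above. For $f \in \Sigma$, ladders whose only non-identity rung is $f$ show that $ff^{-1}$ and $f^{-1}f$ are identities. The {\bf flow category} $\flo{Y}$ is the full subcategory of $\loc{Y}$ on the critical simplices.

A {\bf block} is either a matched pair or a single critical simplex, and $[u]$ denotes the block containing $u$. For each relation $u>z$ which is not in $\Sigma$, draw an arrow $\lt{u,z}:[u] \to [z]$ and call it a {\bf letter}.

\begin{lemma}\label{lem:order}
The blocks can be listed as $b_1,\ldots,b_m$ so that the target of each letter comes strictly before its source.
\end{lemma}
\begin{proof}
No letter is a loop, so we must rule out longer directed cycles. Let $d(b)$ be the largest dimension of a simplex in $b$. Each letter $\lt{u,z}$ satisfies
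\[
d([z]) \leq \dim z + 1 \leq \dim u \leq d([u]).
\]
Along a cycle these would all be equalities. Each letter of the cycle would then run from the upper member of one pair to the lower member of the next, which acyclicity forbids.
\end{proof}

We fix such a list. Note that each $b_1 \cup \cdots \cup b_k$ is a subcomplex of $Y$.

\begin{defn}
The {\bf word category} $\W$ has the blocks as its objects and the composable words in the letters as its morphisms. When $u=z$ or $(u>z) \in \Sigma$, we let $\lt{u,z}$ denote the empty word at $[u]$. The order on words is generated by the {\em refinements}
\begin{equation}\label{eq:refine}
\alpha\,\lt{u,w}\,\beta \;\two\; \alpha\,\lt{u,v}\lt{v,w}\,\beta \qquad \text{for } u>v>w.
\end{equation}
\end{defn}

Relation \eqref{eq:refine} also holds trivially when $u=v$ or $v=w$. To see that $\two$ is antisymmetric, let $\epsilon$ be $1$ on the lower members of pairs and $0$ on other simplices, and give $\lt{u,z}$ the weight $1+\epsilon(u)-\epsilon(z)$ for $u>z$. Matched pairs have weight zero, and each refinement raises the total weight of a word by one. Thus $\W$ is an LP-category.

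For a set $A$ of blocks, let $\W_A$ be the full subcategory on $A$. We write $\crit$ for the set of critical blocks.

\begin{prop}\label{prop:words}
Erasing the matched steps of zigzags gives an isomorphism of LP-categories $\flo{Y} \cong \W_\crit$.
\end{prop}
\begin{proof}
Put $\omega(y_0>\cdots>y_n) = \lt{y_0,y_1}\cdots\lt{y_{n-1},y_n}$. This preserves composition and order, and it sends $\Sigma^+$ to empty words. Hence $\omega(\zeta) = \omega(h_0)\cdots\omega(h_{k+1})$ respects ladders and defines an order-preserving functor $\loc{Y} \to \W$. We invert it on the morphisms from a simplex $x$ to a simplex $y$.

For $u$ and $v$ in the same block, let $\kappa(u,v):u \to v$ be the identity, the matched pair or its inverse, as appropriate. Then $\kappa(u,v)\kappa(v,w) = \kappa(u,w)$ in $\loc{Y}$. Send a word $\lt{u_1,z_1}\cdots\lt{u_n,z_n}$ from $[x]$ to $[y]$ to
\[
\kappa(x,u_1)\,(u_1>z_1)\,\kappa(z_1,u_2) \cdots (u_n>z_n)\,\kappa(z_n,y),
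\]
and send the empty word to $\kappa(x,y)$. Applying $\omega$ returns the word. Every zigzag takes this form once it is cut into single steps and adjacent $\kappa$'s are merged, so we have an inverse to $\omega$. The formula remains valid if some of the $(u_i>z_i)$ lie in $\Sigma$. It therefore sends \eqref{eq:refine} to the replacement of $(u>w)$ by $(u>v>w)$ in a zigzag. This is a ladder with identity rungs, so the inverse preserves order.
\end{proof}

\section{The Morse Complex of Groups}\label{sec:mcog}

We use regularity only through its standard consequences \cite[Chapter III.1]{bredon72}: the simplices of $Y$ are the orbits of simplices of $X$, and $\pi$ maps each simplex isomorphically onto its image. Let $T(u)$ be the orbit lying over a simplex $u$ of $Y$. For $u \geq z$, taking the unique face over $z$ defines a $\G$-map $T(u) \to T(z)$. These {\em face maps} are compatible with composition.

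Choose lifts $\lambda(u) \in T(u)$. Choose also transfer elements $\sigma(f) \in \G$ for the relations $f = (u \geq z)$, trivial on identities, so that the face map of $f$ is
\begin{equation}\label{eq:transfer}
g\lambda(u) \longmapsto g\,\sigma(f)^{-1}\lambda(z).
\end{equation}
The complex of groups $\F$ assigns to $u$ the stabiliser $\F u$ of $\lambda(u)$, and to $f$ the injection $\F f:\F u \to \F z$ given by $k \mapsto \sigma(f)k\sigma(f)^{-1}$. The monomorphism $\Phi$ consists of the inclusions $\F u \subset \G$ and the elements $\sigma(f)$.

From now on $\Sigma$ is {\bf compatible} with $\F$ in the sense of \cite[Definition 7.1]{yn}. We need only the first of the two conditions imposed there, namely that $\F f$ is an isomorphism for each $f \in \Sigma$. Since \eqref{eq:transfer} is a map of transitive $\G$-sets, this says exactly that {\em the face map of each matched pair is bijective}.

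For a zigzag as in \eqref{eq:zigzag}, set
\[
\sigma(\zeta) = \sigma(h_{k+1})\,\sigma(f_k)^{-1}\cdots\sigma(h_1)\,\sigma(f_0)^{-1}\,\sigma(h_0).
\]
The {\bf Morse complex of groups} $\M$ assigns $\F x$ to a critical simplex $x$, and conjugation by $\sigma(\zeta)$ to a morphism $\zeta$. The monomorphism $\Psi$ consists of the inclusions into $\G$ and the elements $\sigma(\zeta)$. One may take $\sigma(h_i)$ to be the transfer between the endpoints of $h_i$ or the product of the transfers of its steps, and one may use any representative of $\zeta$. By \eqref{eq:transport} below, these choices do not affect the following category.

\begin{defn}[{\cite[Section 5]{yn}}]
The objects of the {\bf development} $\D(\M,\Psi)$ are the pairs $(x,g\F x)$ with $x$ critical and $g \in \G$. A morphism $(x,g\F x) \to (y,g'\F y)$ is a morphism $\zeta:x \to y$ of $\flo{Y}$ with $g'\F y = g\sigma(\zeta)^{-1}\F y$. Composition is that of $\flo{Y}$. Parallel morphisms satisfy $\zeta \two \zeta'$ if they do so in $\flo{Y}$ and $\sigma(\zeta)\sigma(\zeta')^{-1} \in \F y$. The group acts by left multiplication on cosets.
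\end{defn}

For each matched pair $(x>y)$, identify $T(x)$ with $T(y)$ along the face map. Every block $b$ then has a $\G$-set $T(b)$, and every word $\gamma:b \to c$ gives a $\G$-map $T(\gamma):T(b) \to T(c)$ by composing face maps. Refining $\gamma$ does not change $T(\gamma)$.

\begin{defn}
The objects of the LP-category $\E$ are the pairs $(b,t)$ with $t \in T(b)$. Its morphisms $(b,t) \to (c,t')$ are the words $\gamma:b \to c$ with $T(\gamma)(t) = t'$, composed and ordered as in $\W$. The group acts on the label $t$. We write $\E_A$ for the full subcategory on the objects with $b \in A$.
\end{defn}

Since $T$ takes the same value on comparable words, a simplex of $\Delta\E_A$ is just a simplex of $\Delta\W_A$ together with a label on its first vertex.

\begin{prop}\label{prop:dev}
There is an equivariant isomorphism of LP-categories $\D(\M,\Psi) \cong \E_\crit$.
\end{prop}
\begin{proof}
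The assignment $(x,g\F x) \mapsto ([x],g\lambda(x))$ is an equivariant bijection on objects. Regard $\zeta:x \to y$ as a word by Proposition \ref{prop:words}. Applying \eqref{eq:transfer} along the forward arrows of $\zeta$, and its inverse along the backward ones, gives
\begin{equation}\label{eq:transport}
T(\zeta)\big(g\lambda(x)\big) = g\,\sigma(\zeta)^{-1}\lambda(y).
\end{equation}
So the two categories have the same morphisms and the same composition. Parallel morphisms of the development satisfy $\sigma(\zeta)^{-1}\F y = \sigma(\zeta')^{-1}\F y$. The condition $\sigma(\zeta)\sigma(\zeta')^{-1} \in \F y$ is therefore automatic, and the orders agree as well.
\end{proof}

\section{Descending Links}\label{sec:links}

The group plays no part in this section. Fix a block $b$, and let $Q_b$ be the set of letters with source $b$, partially ordered by
\[
\lt{u,z} \succeq \lt{u',z'} \quad \text{if} \quad u \leq u' \text{ and } z \geq z'.
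\]
In this situation $\lt{u',u}$ is empty, so \eqref{eq:refine} gives
\begin{equation}\label{eq:Q}
\lt{u',z'} \two \lt{u,z}\lt{z,z'}.
\end{equation}

\begin{lemma}\label{lem:Q}
If $b$ is a critical simplex $x$, then $Q_b$ is the poset of proper faces of $x$. If $b$ is a matched pair, then $|\Delta Q_b|$ is contractible.
\end{lemma}
\begin{proof}
The first assertion is immediate. Let $b$ be the pair $(x>y)$, and let $v$ be the vertex of $x$ outside $y$. If $z$ is a face of $x$ other than $x$ and $y$, then so is $z \cup v$. Each term of
\[
\lt{u,z} \;\succeq\; \lt{x,z} \;\preceq\; \lt{x,z \cup v} \;\succeq\; \lt{x,v}
\]
thus defines an order-preserving self-map of $Q_b$. Comparable maps of posets are homotopic \cite[1.3]{quillen}, so the identity is homotopic to a constant.
\end{proof}

A word $\gamma$ from $b$ to another block splits uniquely as $\gamma = \lt{u_\gamma,z_\gamma}\,\bar\gamma$, with a first letter in $Q_b$ and a possibly empty tail $\bar\gamma$.

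\begin{lemma}\label{lem:first}
If two such words satisfy $\delta \two \gamma$, then
\[
\lt{u_\gamma,z_\gamma} \succeq \lt{u_\delta,z_\delta} \qquad \text{and} \qquad \lt{z_\gamma,z_\delta}\,\bar\delta \two \bar\gamma.
\]
\end{lemma}
\begin{proof}
If the conclusion holds for $\eta \two \delta$ and for $\delta \two \gamma$, then it holds for $\eta \two \gamma$, because
\[
\lt{z_\gamma,z_\eta}\,\bar\eta \two \lt{z_\gamma,z_\delta}\lt{z_\delta,z_\eta}\,\bar\eta \two \lt{z_\gamma,z_\delta}\,\bar\delta \two \bar\gamma.
\]
We may thus assume that $\delta = \alpha\lt{u,w}\beta$ and $\gamma = \alpha\lt{u,v}\lt{v,w}\beta$ with $u>v>w$. If $\alpha$ is nonempty, then the first letters agree and $\bar\delta \two \bar\gamma$.

Suppose that $\alpha$ is empty. Since $w$ has codimension at least two in $u$, the first letter of $\delta$ is $\lt{u,w}$, and $\bar\delta = \beta$. If $(u>v) \notin \Sigma$, then $\gamma$ has first letter $\lt{u,v}$ and tail $\lt{v,w}\beta$. If $(u>v) \in \Sigma$, then $(v>w) \notin \Sigma$, so $\gamma$ has first letter $\lt{v,w}$ and tail $\beta$. Both assertions hold in either case.
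\end{proof}

\begin{defn}
Let $s$ be a $p$-simplex of $\Delta\W$ with vertices $a_0,\ldots,a_p$, where $a_p=b$. Its {\bf descending link} $\lk(s)$ is the simplicial set whose $q$-simplices are the $(p+q+1)$-simplices of $\Delta\W$ which begin with $s$ and whose remaining vertices $c_0,\ldots,c_q$ differ from $b$. Simplicial operators act on these remaining vertices.
\end{defn}

Thus a simplex of $\lk(s)$ is given by words $\gamma_{ri}:a_r \to c_i$ and $f_{ij}:c_i \to c_j$, subject to the triangle relations. Let $\alpha_r:a_r \to b$ be the edges of $s$ into its last vertex. Define $\iota:\Delta Q_b \to \lk(s)$ by sending $\lt{u_0,z_0} \succeq \cdots \succeq \lt{u_q,z_q}$ to the simplex with
\[
c_i = [z_i], \qquad \gamma_{ri} = \alpha_r\lt{u_i,z_i}, \qquad f_{ij} = \lt{z_i,z_j}.
\]
The triangle relations with two vertices in $s$ follow from those of $s$. The relations with one vertex in $s$ follow from \eqref{eq:Q}, and those with none from \eqref{eq:refine}.

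\begin{prop}\label{prop:link}
The map $\iota:\Delta Q_b \to \lk(s)$ is a homotopy equivalence.
\end{prop}
\begin{proof}
Given a $q$-simplex $\tau = (\gamma_{ri},f_{ij})$ of $\lk(s)$, split the words which leave the last vertex of $s$ as $\gamma_{pi} = \lt{u_i,z_i}\,\bar\gamma_i$. For $i<j$, Lemma \ref{lem:first} applied to $\gamma_{pj} \two \gamma_{pi}f_{ij}$ gives
\begin{equation}\label{eq:tails}
\lt{u_i,z_i} \succeq \lt{u_j,z_j} \qquad \text{and} \qquad \lt{z_i,z_j}\,\bar\gamma_j \two \bar\gamma_i\,f_{ij}.
\end{equation}
So taking these first letters defines a simplicial map $\rho:\lk(s) \to \Delta Q_b$, and $\rho \circ \iota$ is the identity.

We construct a homotopy $H:\lk(s) \times \Delta^1 \to \lk(s)$ from $\iota \circ \rho$ to the identity. A $q$-simplex $\chi$ of $\Delta^1$ divides $\{0,\ldots,q\}$ into an initial segment of {\em early} indices and a final segment of {\em late} ones. Let $H(\tau,\chi)$ agree with $\iota(\rho(\tau))$ on the face spanned by $s$ and the early indices, and with $\tau$ on the face spanned by $s$ and the late indices. Join an early $i$ to a late $j$ by the word
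\[
h_{ij} = \lt{z_i,z_j}\,\bar\gamma_j : [z_i] \to c_j.
\]
Three kinds of triangle contain both an early and a late index.
\begin{enumerate}
\item If $i<j$ are early and $k$ is late, then \eqref{eq:refine} gives $h_{ik} \two \lt{z_i,z_j}\,h_{jk}$.
\item If $i$ is early and $j<k$ are late, then \eqref{eq:refine} and \eqref{eq:tails} give
\[
h_{ik} \two \lt{z_i,z_j}\lt{z_j,z_k}\,\bar\gamma_k \two \lt{z_i,z_j}\,\bar\gamma_j\,f_{jk} = h_{ij}\,f_{jk}.
\]
\item If $a_r$ is a vertex of $s$, while $i$ is early and $j$ is late, then a triangle relation of $\tau$ and \eqref{eq:Q} give
\[
\gamma_{rj} \two \alpha_r\,\gamma_{pj} = \alpha_r\lt{u_j,z_j}\,\bar\gamma_j \two \alpha_r\lt{u_i,z_i}\,h_{ij}.
\]
\end{enumerate}
Hence $H(\tau,\chi)$ is a simplex of $\lk(s)$. Each of its edges depends only on the data of $\tau$ and $\chi$ at the indices it joins. So $H$ commutes with reindexing, and it is the required homotopy.
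\end{proof}

By (T1), the map $\iota$ is also a homotopy equivalence on fat realisations.

\section{Equivariant Homotopy Equivalence}\label{sec:main}

We now prove the theorem from the Introduction, which is \cite[Theorem 8.1]{yn}.

\begin{thm}\label{thm:main}
Let a finite group $\G$ act regularly on a finite simplicial complex $X$, and let $(\F,\Phi)$ arise from any choice of lifts and transfers. Let $\Sigma$ be an $\F$-compatible acyclic partial matching on $X/\G$, with Morse complex of groups $\M$ and monomorphism $\Psi$. Then $|\Delta\D(\M,\Psi)|$ is $\G$-homotopy equivalent to $X$.
\end{thm}

For a set $A$ of blocks, put $B(A) = \fat{\Delta\E_A}$. We begin by describing the effect of a single block on this space. Below, $*$ denotes the join, with $P * \varnothing = P = \varnothing * P$ and $\partial\Delta^0 = \varnothing$.

\begin{lemma}\label{lem:attach}
Suppose that $A$ contains the block $b$ and every block listed before it. Then $B(A)$ is the union of invariant subcomplexes
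\[
B(A \setminus \{b\}) = B_{-1} \subset B_0 \subset B_1 \subset \cdots,
\]
where $B_p$ is obtained from $B_{p-1}$ by attaching
\[
T(a_0) \times \big(\Delta^p * \fat{\lk(s)}\big) \qquad \text{along} \qquad T(a_0) \times \big(\partial\Delta^p * \fat{\lk(s)}\big)
\]
for each $p$-simplex $s$ of $\Delta\W_A$ ending at $b$. Here $a_0$ is the first vertex of $s$, and $\G$ acts on the factor $T(a_0)$ alone.
\end{lemma}
\begin{proof}
Take a simplex of $\Delta\E_A$ in which $b$ occurs, and cut it after the last occurrence. This produces a simplex $s$ of $\Delta\W_A$ ending at $b$, a label $t \in T(a_0)$, and a remainder which is either empty or a simplex of $\lk(s)$. The vertices of a link simplex beyond $s$ are listed before $b$, so they lie in $A$. Hence every such triple occurs exactly once.

Let $B_p$ consist of $B_{-1}$ and the cells with $\dim s \leq p$. Omitting a vertex of the remainder preserves $s$ and $t$, whereas omitting a vertex of $s$ leads into $B_{p-1}$. So the cells with given $s$ and $t$ are those of $\Delta^p * \fat{\lk(s)}$ which contain all of $\Delta^p$, and the other cells of this join are mapped into $B_{p-1}$.
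\end{proof}

\begin{lemma}\label{lem:delete}
If the block $b$ in Lemma \ref{lem:attach} is a matched pair, then $B(A \setminus \{b\}) \subset B(A)$ is a $\G$-equivalence.
\end{lemma}
\begin{proof}
Each $\fat{\lk(s)}$ is contractible by Lemma \ref{lem:Q} and Proposition \ref{prop:link}. Its joins with $\partial\Delta^p$ and $\Delta^p$ are then both contractible. By (T2), each inclusion $B_{p-1} \subset B_p$ is a $\G$-equivalence, and (T3) finishes the proof.
\end{proof}

Next we compare $\E$ with $X$. Define an equivariant simplicial map
\[
J:\Delta\fac{X} \to \Delta\E
\]
by sending $x_0 \geq \cdots \geq x_n$ to the simplex with vertices $([\pi x_i],x_i)$ and edges $\lt{\pi x_i,\pi x_j}$. The triangle relations hold by \eqref{eq:refine}.

\begin{lemma}\label{lem:J}
The map $\fat{J}$ is a $\G$-equivalence.
\end{lemma}
\begin{proof}
Let $A_k = \{b_1,\ldots,b_k\}$, let $X_k$ be the subcomplex of $X$ lying over $b_1 \cup \cdots \cup b_k$, and put $N_k = \fat{\Delta\fac{X_k}}$. Barycentric subdivision and (T1) give $\G$-equivalences $N_k \to X_k$ which commute with the inclusions. We show by induction that $J$ restricts to a $\G$-equivalence $N_k \to B(A_k)$. Both spaces are empty for $k=0$. Let $k \geq 1$ and write $b = b_k$.

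Suppose that $b$ is a pair $(x>y)$. The face map $T(x) \to T(y)$ is bijective, so $X_k$ is obtained from $X_{k-1}$ by attaching $T(b) \times x$ along $T(b) \times \Lambda$. Here $\Lambda$ is the horn formed by the faces of $x$ other than $x$ and $y$, which is a cone. Thus $N_{k-1} \subset N_k$ is a $\G$-equivalence. So is $B(A_{k-1}) \subset B(A_k)$ by Lemma \ref{lem:delete}, and the inductive step follows.

Suppose instead that $b$ is critical, and filter $B(A_k)$ as in Lemma \ref{lem:attach}. Since $b$ is listed last in $A_k$, the only $p$-simplex of $\Delta\W_{A_k}$ ending at $b$ is the constant one $s_p$. On the other side, a cell of $N_k$ outside $N_{k-1}$ consists of $p+1$ copies of some $t \in T(b)$, followed by a possibly empty chain of proper faces of $t$. The projection $\pi$ identifies the poset of these faces with $Q_b$. Filtering by $p$, we obtain $N_k$ from $N_{k-1}$ by successively attaching
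\[
T(b) \times \big(\Delta^p * \fat{\Delta Q_b}\big) \qquad \text{along} \qquad T(b) \times \big(\partial\Delta^p * \fat{\Delta Q_b}\big).
\]
The map $J$ respects the two filtrations. On the pieces attached at stage $p$, it is induced by the identities of $T(b)$ and $\Delta^p$ and by $\iota:\Delta Q_b \to \lk(s_p)$. Joins preserve homotopy equivalences. So Proposition \ref{prop:link}, the inductive hypothesis and (T2) show that $J$ is a $\G$-equivalence at every stage, and (T3) completes the step.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Starting from the set of all blocks, remove the matched pairs one at a time in decreasing order of their position in the list. When a pair is removed, every block listed before it is still present, so Lemma \ref{lem:delete} applies. Hence $\fat{\Delta\E_\crit} \subset \fat{\Delta\E}$ is a $\G$-equivalence. Together with Lemma \ref{lem:J} and (T1), this gives a chain of $\G$-equivalences
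\[
X \longleftarrow \fat{\Delta\fac{X}} \longrightarrow \fat{\Delta\E} \longleftarrow \fat{\Delta\E_\crit} \longrightarrow |\Delta\E_\crit|.
\]
By Proposition \ref{prop:dev}, the last space is equivariantly homeomorphic to $|\Delta\D(\M,\Psi)|$.
\end{proof}

Taking $\G$ to be trivial, we recover Nanda's equivalence $|\Delta\flo{Y}| \simeq Y$ for every finite simplicial complex $Y$.

\section{An Example}\label{sec:example}

Let $X$ consist of $n \geq 2$ triangles glued along a common edge, and let $\G = \mathbb{Z}/n$ permute them cyclically while fixing that edge. The quotient $Y$ is a triangle $012$, in which $01$ is the image of the common edge. Choose all lifts in a single triangle, with trivial transfers. The groups over $02$ and $2$ are trivial, and the matching $\Sigma = \{(02>2)\}$ is compatible.

The only letter leaving the matched pair is $\lt{02,0}$, so its poset of letters is a point. There are five words from $x = 012$ to the vertex $0$, ordered as follows:
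\[
\lt{x,01}\lt{01,0} \Leftarrow \lt{x,0} \two \lt{x,02}\lt{02,0} \Leftarrow \lt{x,2}\lt{02,0} \two \lt{x,12}\lt{12,2}\lt{02,0}.
\]
The third relation is the refinement of $\lt{x,2}$ through $02$, in which the factor $\lt{02,2}$ is empty. The first letters of the five words end at the faces
\[
01 > 0 < 02 > 2 < 12,
\]
in accordance with Lemma \ref{lem:first}. So $\rho$ carries this family of flow paths onto an arc in the boundary of $x$.

The development has one object over each of $0$, $1$ and $01$, and $n$ objects over each of $12$ and $012$. Its classifying space is built from that of the common edge by adding a free orbit of objects whose links are equivalent to $S^0$, and then a free orbit whose links are equivalent to $S^1$. Up to equivariant homotopy, the first orbit adds $n$ arcs with the same endpoints as the common edge, and the second fills in the $n$ triangles of $X$.

\end{document}
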